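\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\U}{\mathbb U}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}

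\title{O-minimal $K$-theory: comparison with the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $K$-theory spectrum of the definable sets in an o-minimal
expansion of a field is the sphere spectrum. Hence the higher $K$-groups of
such a structure are the stable homotopy groups of spheres. The same holds for
the bounded definable sets in an o-minimal expansion of a group. We also
determine the stable homology of the groups of definable permutations.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Kraj\'{\i}\v{c}ek and Scanlon \cite{KrS00} associated to a first order
structure $M$ the Grothendieck ring $K_0(M)$ of its definable sets up to
definable bijections. When $M$ is an o-minimal expansion of a field, the Euler
characteristic identifies this ring with $\Z$; expansions of groups were
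treated in \cite{KF06}. Zakharevich's theory of assemblers \cite{Zak17}
exhibits $K_0(M)$ as the zeroth homotopy group of a spectrum $K(M)$. The higher
groups $K_n(M)$ were also introduced by Banerjee and Kuber \cite{BK24}, who
computed $K_1$ for certain modules. In the o-minimal case Kuijper \cite{Kui25}
lifted the Euler characteristic to a map of spectra $K(M)\to K(\Z/2)$, and
Barton and Zakharevich have announced results on $K_1$ (we know of them only
through \cite{Kui25}, and we claim no priority in that degree). As far as we
know, no group $K_n(M)$ with $n\geq 2$ had been determined for any o-minimal
field, even in the semialgebraic case.

We determine the whole spectrum. If $M$ is an o-minimal expansion of a field,
the inclusion of the finite sets among the definable sets induces an
equivalence
\[
\Sph\ \simeq\ K(M),
\]
where $\Sph$ is the sphere spectrum (Theorem \ref{main}). So $K_1(M)=\Z/2$,
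$K_2(M)=\Z/2$, $K_3(M)=\Z/24$, and $K_n(M)$ is finite for every $n>0$. The
result holds over an arbitrary o-minimal expansion of a group, if one considers
only bounded sets. It follows that the Euler characteristic has a unique lift
to the level of spectra, and that the group of definable permutations,
stabilized with respect to the dimension, has the homology of the infinite
symmetric group (Section \ref{consequences}).

For polytopes one computes $K$-theory one dimension at a time, by means of Tits
buildings \cite{Mal22}. Here that method would require the homology of the
pseudogroups of all definable homeomorphisms, about which little is known.
Moreover the theorem is false for sets of dimension at most one (Example
\ref{exponent}): there are classes which disappear only after the dimension has
been raised. So we treat all dimensions together.

By a theorem of Li \cite{Li25}, the homology of $K(M)$ is computed by a complex
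whose $p$-chains are constructible functions of $p+1$ interdefinable finite
sets. We enlarge it to a double complex, in which a chain also depends on a
number of free variables. In the double complex every cycle can be contracted
to a point (Proposition \ref{contract}). The main step is to show that the free
variables do not change the homology (Theorem \ref{variables}). This is done by
an explicit homotopy, which replaces arbitrary definable sets first by boxes
and then by points. Its geometric input is that a constructible function which
is left-continuous in each variable is a combination of down-sets (Theorem
\ref{downsets}).

Our reference for o-minimality is \cite{Dries98}. Integration with respect to
the Euler characteristic goes back to Viro \cite{Viro88} and Schapira
\cite{Sch91}, and the projectors $P^\pm$ of Section \ref{free} are the analogue
for functions of the microlocal cut-off in \cite{KS90}. Theorem \ref{downsets}
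is in the spirit of Miller's resolutions of conic sheaves by down-sets
\cite{Mil20}, and Lemma \ref{connected} is a version for types of a property of
the semi-monotone sets of \cite{BGV13}. We prove both in the form we need. Li's
theorem is recalled in Appendix \ref{groupoid}.

\section{Preliminaries}

Let $M$ be an o-minimal expansion of an ordered group. Definable means
definable with parameters, and definable maps are {\bf not assumed to be
continuous}.

\begin{definition}
The definable sets and definable bijections form a symmetric monoidal groupoid
under disjoint union. We let $K(M)$ be its $K$-theory spectrum, namely its
group completion \cite{Seg74}, and we put $K_n(M)=\pi_nK(M)$. The spectrum
$K^b(M)$ is defined in the same way from the bounded definable sets.
\end{definition}

This agrees with the $K$-theory of the corresponding assembler by
\cite[Thm.~4.1]{KLMMS24}. If $M$ expands a field, every definable set is in
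definable bijection with a bounded one, so $K^b(M)\simeq K(M)$. By the
Barratt--Priddy--Quillen theorem the $K$-theory of finite sets is $\Sph$. We
call the resulting map $\Sph\to K^b(M)$ the {\bf unit}.

Until the end of Section \ref{vanishing}, the letters $X,Y,T$ denote bounded
definable sets, and all maps between such sets are definable. A function
$w\colon X\to\Z$ is {\bf constructible} if it has finite image and definable
fibres. Its {\bf direct image} under $f\colon X\to Y$ is
\[
f_*w(y)=\sum_k k\,\chi\bigl(f^{-1}(y)\cap w^{-1}(k)\bigr).
\]
This is constructible, and $(gf)_*=g_*f_*$ (see \cite[Ch.~4, \S2]{Dries98}).
When $Y$ is a point we write $\int w\,d\chi$. We shall often use that $\chi=1$
for a closed bounded interval and $\chi=0$ for a half-open one.

\begin{definition}
A {\bf sheaf} is a contravariant functor $E$, from bounded definable sets and
definable maps to Abelian groups, such that $E(X)=E(X_1)\oplus E(X_2)$ whenever
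$X$ is partitioned into definable sets $X_1,X_2$.
\end{definition}

Kernels, cokernels and direct sums of sheaves are computed separately on each
$X$. Sections can be extended by zero and multiplied by constructible
functions. If $f\colon X\to Y$ is finite-to-one, we can partition $X$ into
finitely many definable pieces on which $f$ is injective, and summing over the
pieces we get $f_*\colon E(X)\to E(Y)$. This operation is functorial, and it
commutes with pullbacks and with morphisms of sheaves.

Let $\uZ$ be the sheaf of constructible functions. For a sheaf $E$ we put
$E^T(Y)=E(Y\times T)$. Let $\Z[T]\subset\uZ^T$ consist of the functions on
$Y\times T$ whose support is finite over $Y$. It is freely generated by the
indicator function of the diagonal, that is, $\Hom(\Z[T],E)=E(T)$. In
particular $\Z[T]$ is projective.

\section{Homology of definable bijections}

Let $\cF$ be the set of finite subsets of $M$, where a set with $k$ elements is
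identified with an increasing $k$-tuple. For a tuple $x$, let $|x|\in\cF$ be
the set of its coordinates. A subset of $Y\times\cF^{p+1}$ is {\bf admissible}
if it is a finite union of bounded definable sets and each projection
$(y,a_0,\dots,a_p)\mapsto(y,a_j)$ is finite-to-one on it. Admissible sets are
closed under finite unions.

\begin{definition}
For a sheaf $E$, let $C_pE(Y)=\varinjlim E(X)$, where $X$ ranges over the
admissible subsets of $Y\times\cF^{p+1}$ and the transition maps are the
extensions by zero. Let $d=\sum_j(-1)^jd_j$, where $d_j$ is the direct image
under the map omitting $a_j$. We denote by $\cH_q(E)$ the homology sheaves of
the complex $C_*E$.
\end{definition}

The functor $C_*$ is exact and commutes with direct sums, so a short exact
sequence of sheaves gives a long exact sequence in homology. The link with
$K$-theory is the following case of Li's theorem (see Appendix \ref{groupoid}).

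\begin{fact}\label{Li}
The $q$-th integral homology group of the spectrum $K^b(M)$ is isomorphic to
$\cH_q(\uZ)(\pt)$.
\end{fact}

Given $f\colon X\to Y$ and $e\in E(X)$, let $\langle e\rangle_{X/Y}\in C_0E(Y)$
be the direct image of $e$ under $x\mapsto(f(x),|x|)$. We write
$\int_{X/Y}[e]$, or $\int_{x\in X}[e_x]$, for its class in $\cH_0(E)(Y)$. This
symbol is additive in $e$ and in $X$. The brackets distinguish it from the
Euler integral of a function. The two are related as follows.

\begin{lemma}\label{fubini}
Let $X'\xrightarrow{g}X\xrightarrow{f}Y$, let $e\in E(X)$, and let $w$ be a
constructible function on $X'$. Then
\[
\int_{X'/Y}[w\cdot g^*e]=\int_{X/Y}[(g_*w)\cdot e].
\]
\end{lemma}

\begin{proof}
If $g$ is a bijection, the direct image of $w\cdot g^*e$ under
$x'\mapsto(fg(x'),|x'|,|g(x')|)$ is a $1$-chain whose boundary is the
difference of the two sides. So in general we may replace $X'$ by the graph of
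$g$, and then assume that $g$ forgets a single coordinate. By cell
decomposition it remains to treat the case when $w=1$ and
$X'=\{(x,s):\alpha(x)<s<\beta(x)\}$, with $\alpha<\beta$ on $X$.

Let $A(\alpha,\beta)$ be the left-hand side for the half-open band
$\alpha(x)<s\leq\beta(x)$, and let $\gamma=(\alpha+\beta)/2$. Then
$A(\alpha,\beta)=A(\alpha,\gamma)+A(\gamma,\beta)$. The three terms are equal,
because of the bijections $s\mapsto2s-\alpha(x)$ and $s\mapsto2s-\beta(x)$.
Hence they vanish. Removing the graph of $\beta$, we find that the open band
gives $-\int_{X/Y}[e]$, as required.
\end{proof}

A morphism $\kappa\colon E\to C_0E'$ induces a chain map
\[
\kappa_*\colon C_*E\longrightarrow C_*(C_0E')\longrightarrow C_*E',
\]
where the second arrow is the direct image under
$(y,a_0,\dots,a_p,b)\mapsto(y,a_0\cup b,\dots,a_p\cup b)$.

\begin{lemma}\label{prism}
If $\kappa$ factors through $d\colon C_1E'\to C_0E'$, then $\kappa_*$ is zero
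in homology.
\end{lemma}

\begin{proof}
A homotopy is given by the map $C_*E\to C_*(C_1E')$, followed by the
alternating sum over $j$ of the direct images under
\[
(y,a_0,\dots,a_p,b_0,b_1)\mapsto
(y,\ a_0\cup b_0,\dots,a_j\cup b_0,\ a_j\cup b_1,\dots,a_p\cup b_1).
\]
The images are admissible, since $y$ and any one set $a_i\cup b_l$ determine
all the data up to finitely many choices.
\end{proof}

A {\bf family of morphisms} $(k_t)_{t\in T}$ from $E$ to $E'$ is a morphism
$k\colon E\to(E')^T$. It gives $\kappa\colon E\to C_0E'$, namely
$\kappa(e)=\langle k(e)\rangle_{Y\times T/Y}$ for $e\in E(Y)$. We call the
induced map an {\bf operator}, and we denote it by
\[
\int_{t\in T}[k_t]\colon\cH_q(E)\to\cH_q(E').
\]
When $T$ is a point this is the map $[k]$ induced by $k$. Since
$|t|\cup|t'|=|(t,t')|$, operators compose by the rule
\[
\int_{t\in T}[k_t]\circ\int_{t'\in T'}[k'_{t'}]
=\int_{(t,t')\in T\times T'}[k_tk'_{t'}].
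\]
The families of morphisms form a sheaf $F$ in the variable $T$, and evaluation
gives maps $C_jF(\pt)\to\Hom(E,C_jE')$ commuting with $d$. So by Lemma
\ref{prism} an operator depends only on the class of $k$ in $\cH_0(F)(\pt)$.
Therefore Lemma \ref{fubini} can be applied to operators.

\section{Left-continuous functions}

Fix a closed bounded interval $I$ with more than one point. We call its end
points $0$ and $1$ (these are only names), and we put $J=(0,1]$. We order $J^n$
coordinatewise, we write $a<b$ when all the inequalities are strict, and we use
the notation $[a,b]$, $(a,b]$ for boxes. A function $J^n\to\Z$ is
{\bf left-continuous} if it is so in each variable separately. A
{\bf down-set} is a subset of $J^n$ which contains with each point all the
smaller ones. It is {\bf closed} if every line parallel to an axis meets it in
the empty set or in an interval $(0,s]$.

In the next two lemmas we work in a sufficiently saturated and homogeneous
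$\U\succ M$, over a small set of parameters $A\ni0,1$. A subset of $\U^n$ is
{\bf connected} if it has no proper non-empty clopen subset which is the trace
of a $\U$-definable set.

\begin{lemma}\label{connected}
Let $\mathfrak p$ be a complete $n$-type over $A$, let $c\in\U^n$ and
$S\subset\{1,\dots,n\}$. Then
$Z=\{x\models\mathfrak p: x_j\geq c_j\text{ for all }j\in S\}$ is connected.
\end{lemma}

\begin{proof}
By induction on the size of $S$. Let $W$ be definable, with $W\cap Z$ clopen in
$Z$.

Suppose $S=\emptyset$. For $C\in\mathfrak p$, let $O_C$ be the definable set of
those $x\in C$ near which $1_W$ is constant on $C$. By saturation every point
of $Z$ lies in some $O_C$. On $Z$ these sets increase as $C$ shrinks, so by
saturation a single $O_C$ contains $Z$, and it then contains a cell
$C'\in\mathfrak p$. Thus $W\cap C'$ is clopen in $C'$, and cells are definably
connected.

Now let $k\in S$, and let $Z'$ be the set corresponding to $S\setminus\{k\}$.
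It is connected by induction. So is $Z''=Z'\cap\{x_k=c_k\}$, because
$\mathfrak p\cup\{x_k=c_k\}$, if consistent, is a complete type over $Ac_k$.
Passing to the complement of $W$ if necessary, we may assume
$W\cap Z''=\emptyset$. Then $W\cap Z$ is clopen in $Z'$, so it is empty or
equal to $Z'$.
\end{proof}

\begin{lemma}\label{box}
Let $\phi\colon J^n\to\Z$ be constructible over $A$ and left-continuous. If
$a\leq b$ have the same type over $A$, then $\phi$ is constant on $[a,b]$.
\end{lemma}

\begin{proof}
Suppose not. Fixing the coordinates in which $a$ and $b$ agree and adding them
to $A$, we may assume $a<b$. Let $\sigma$ be an automorphism over $A$ with
$\sigma a=b$, and let $a^-=\sigma^{-1}a$. Then $a^-<a$, so $\phi$ takes
different values at two points $x,x'\in(a^-,b]$. By left-continuity we can
slightly decrease their $2n$ coordinates, one at a time, so as to make them
independent over $A$ and to have $x,x'<b$.

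Pass from $x$ to $x'$ by changing one coordinate at a time. On one of the
resulting segments, say parallel to the last axis, $\phi$ is not constant. So
there is $c=(c',c_n)$ with $a^-<c<b$ and $c'$ generic over $A$, such that
$\phi(c',s)\neq\phi(c)$ for $s$ slightly larger than $c_n$. Note that
\begin{equation}\label{shift}
c<b=\sigma^2a^-<\sigma^2c.
\end{equation}

Take a cell decomposition over $A$ compatible with $\phi$. Then $c$ lies on the
graph of a continuous function $f$ on an open cell, and $\phi$ takes one value
on this graph and another on the band immediately above it. By the monotonicity
theorem and genericity, on a small box around $c'$ the function $f$ is, in each
variable, constant, strictly increasing or strictly decreasing. The same
alternatives hold around every realization of $\tp(c'/A)$. If $f$ were strictly
increasing in $x_j$, then by slightly decreasing $c_j$ we would enter the band,
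contrary to left-continuity.

Let $S$ consist of $n$ and of those $j<n$ for which $f$ is strictly decreasing
in $x_j$. Let $Z$ be as in Lemma \ref{connected}, with $\mathfrak p=\tp(c/A)$,
and let $Z_0\subset Z$ be the closed subset where $x_j=c_j$ for all $j\in S$.
If $x\in Z$ is close to a point of $Z_0$, then
$x_n=f(x_1,\dots,x_{n-1})\leq c_n$, with equality only if $x\in Z_0$. Since
$x_n\geq c_n$ on $Z$, the set $Z_0$ is open in $Z$, and so $Z=Z_0$. But
$\sigma^2c\in Z\setminus Z_0$ by \eqref{shift}, a contradiction.
\end{proof}

\begin{theorem}\label{downsets}
Let $\phi\colon Y\times J^n\to\Z$ be constructible, with $\phi_y$
left-continuous for every $y\in Y$. Then $\phi$ is an integer combination of
finitely many functions $1_D$, where $D\subset Y\times J^n$ is a definable
family of closed down-sets.
\end{theorem}

\begin{proof}
By Lemma \ref{box} with $A=My$, and by compactness, there is a finite definable
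partition of $Y\times J^n$ such that $\phi_y$ is constant on $[a,b]$ whenever
$a\leq b$ and $(y,a),(y,b)$ lie in the same piece. We may assume that $\phi$ is
constant on each piece $W$. Let $W^\uparrow$ and $W^\downarrow$ be the
fibrewise upward and downward closures of $W$. Then $\phi$ has the same
constant value on $W^\uparrow\cap W^\downarrow$. So each level set of $\phi$ is
a union of such sets, hence a boolean combination of families of down-sets.
Since down-sets are closed under intersections, $\phi$ is an integer
combination of indicator functions of families of down-sets.

Now take the left limit in each variable in turn. This does not change $\phi$,
and it replaces a down-set $D$ by the closed down-set
$\{x\in J^n:\prod_i(0,x_i)\subset D\}$.
\end{proof}

\section{Negligible modules}

Let $V_n=\uZ^{I^n}$ be the sheaf of constructible functions of $n$ variables in
$I$. We shall use three subsheaves.
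\begin{enumerate}
\item $L_n$ consists of the functions which vanish outside $J^n$ and are
left-continuous.
\item $R_n\subset L_n$ is generated by the family $(1_{(0,t]})_{t\in J^n}$. It
is a sheaf of commutative rings with unit $1_{J^n}$, and $R_n\cong\Z[J^n]$.
\item $B_n$, the sheaf of {\bf boxes}, is generated by the products
$\beta_1(x_1)\cdots\beta_n(x_n)$ of sections of $V_1$.
\end{enumerate}
The constructible functions on $I$ have as a basis the functions
\begin{equation}\label{basis}
1_{\{0\}},\qquad 1_{(0,a]}\ \ (0<a\leq1),\qquad 1_{[a,1)}\ \ (0\leq a<1).
\end{equation}
Taking products, and using cell decomposition, we see that $B_n$ is a direct
sum of $3^n$ sheaves of the form $\Z[T]$. So $B_n$ is projective.

Write $R=R_n$. Multiplication in $R$ and union in $\cF$ give a pairing
$C_0R\times C_*R\to C_*R$, which is a chain map in the second argument and is
commutative in degree $0$. So $\cH_0(R)$ is a sheaf of rings, with
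$\int_{X/Y}[r]\cdot\int_{X'/Y}[r']=\int_{X\times_YX'/Y}[rr']$. Put
\[
\theta=\int_{t\in J^n}[1_{(0,t]}]\in\cH_0(R)(\pt).
\]
The fibres of $\min\colon J^2\to J$ have Euler characteristic $1$, so
$\theta^2=\theta$ by Lemma \ref{fubini}. For every $R$-module $E$, the same
family gives an idempotent operator $Q=\int_{t\in J^n}[e\mapsto1_{(0,t]}e]$ on
$\cH_q(E)$. It is induced by a chain map which is natural in $E$.

\begin{definition}
Let $E$ be an $R$-module. A section $e\in E(Y)$ is {\bf negligible} if there
are $f\colon X\to Y$ and $r\in R(X)$ such that $r\cdot f^*e=0$ and
$\int_{X/Y}[r]=\theta$ in $\cH_0(R)(Y)$.
\end{definition}

\begin{lemma}\label{negligible}
If $E$ is generated by negligible sections, then $Q=0$ on $\cH_q(E)$ for every
$q$.
\end{lemma}

\begin{proof}
Negligible sections are stable under pullbacks, under gluing along partitions,
and under multiplication by $R$. They are also stable under sums: multiply the
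two witnesses $r$ and use $\theta^2=\theta$. So all the sections of $E$, and of
its submodules, are negligible.

Consider first the module $P$ with one generator $e\in P(Y)$ and one relation
$r\cdot f^*e=0$, where $\int_{X/Y}[r]=\theta$. (It is a quotient of the free
module $\Z[J^n\times Y]$.) Let $\tilde\theta=\langle1_{(0,t]}\rangle_{J^n/\pt}$.
The operator $Q$ is induced by the $R$-linear map $\kappa\colon P\to C_0P$
which sends a section $p$ to $\tilde\theta\cdot p$. Choose $w\in C_1R(Y)$ with
$dw=\tilde\theta-\langle r\rangle_{X/Y}$. The section $w\cdot e\in C_1P(Y)$
satisfies the defining relation of $P$, so there is an $R$-linear map
$\lambda\colon P\to C_1P$ with $\lambda(e)=w\cdot e$. We have
\[
d\lambda(e)=\tilde\theta\cdot e-\langle r\cdot f^*e\rangle_{X/Y}=\kappa(e).
\]
Hence $\kappa=d\lambda$, and $Q=0$ on $\cH_*(P)$ by Lemma \ref{prism}.

In general there is an exact sequence $0\to N\to P\to E\to0$, where $P$ is a
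direct sum of modules of the above form. All the sections of $N$ are
negligible. In the exact sequence $\cH_q(P)\to\cH_q(E)\to\cH_{q-1}(N)$ the
operator $Q$ vanishes on the first term and, by induction on $q$, on the last.
So $Q=Q^2=0$ on $\cH_q(E)$.
\end{proof}

\begin{lemma}\label{incl-excl}
Let $D\subset Y\times J^n$ be a definable family of closed down-sets. Then
there is $r\in R(Y\times J^n)$ such that $\int_{Y\times J^n/Y}[r]=\theta$ and
$r\cdot1_D$ is a section of $R$.
\end{lemma}

\begin{proof}
Expand $1_{(t,1]}=\prod_i\bigl(1_J(x_i)-1_{(0,t_i]}(x_i)\bigr)$. Every term
other than $(-1)^n1_{(0,t]}$ is independent of some $t_i$. The lines of a
closed down-set have Euler characteristic $0$, so by Lemma \ref{fubini}
\[
\int_{t\in D}[1_{(0,t]}]=(-1)^n\int_{t\in D}[1_{(t,1]}].
\]
The same holds with $J^n$ in place of $D$, and hence with the complement of $D$
in place of $D$. So we can take $r_t=1_{(0,t]}$ for $t\in D$, and
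$r_t=(-1)^n1_{(t,1]}$ for $t\notin D$. The product $r_t1_D$ equals $1_{(0,t]}$
in the first case and $0$ in the second.
\end{proof}

\begin{corollary}\label{toboxes}
Let $m\leq n$, and let $E\subset V_n$ be the $R_m$-module generated by the
products $\phi(x_1,\dots,x_m)\,\beta(x_{m+1},\dots,x_n)$ with $\phi\in L_m$ and
$\beta\in B_{n-m}$. Then $Q$ maps $\cH_q(E)$ into the image of
$\cH_q(E\cap B_n)$.
\end{corollary}

\begin{proof}
By Theorem \ref{downsets}, $E/(E\cap B_n)$ is generated by sections of the form
$1_D\beta$, and these are negligible by Lemma \ref{incl-excl}. Apply Lemma
\ref{negligible} and the long exact sequence.
\end{proof}

\section{Free variables}\label{free}

An element of $C_pV_n(\pt)$ is a constructible function of
$(a_0,\dots,a_p;x_1,\dots,x_n)$, where $(a_0,\dots,a_p)$ ranges over an
admissible set and $x$ ranges over $I^n$. Let $\varepsilon_i$ be the direct
image under the map omitting $x_i$, and let $\pi_i$ be the direct image under
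the map which replaces every $a_j$ by $a_j\cup\{x_i\}$. The $\pi_i$ are
commuting idempotents, and both kinds of maps commute with $d$. Put
\[
\partial_i=\varepsilon_i(1-\pi_i),\qquad
d'=\sum_{i=1}^n(-1)^{i-1}\partial_i,\qquad
\nu=\prod_{i=1}^n(1-\pi_i).
\]
We have $\partial_i\partial_j=\partial_{j-1}\partial_i$ for $i<j$, and
$\partial_i\nu=\nu\partial_i$. So the groups
\[
\cN_{p,n}=\nu\,C_pV_n(\pt)\qquad(p,n\geq0)
\]
form a double complex with differentials $d$ and $d'$. Its column $n=0$ is
$C_*\uZ(\pt)$.

\begin{theorem}\label{variables}
The inclusion $C_*\uZ(\pt)\to\Tot\cN$ induces an isomorphism in homology.
\end{theorem}

The differential $d'$ compares two ways of eliminating a variable: we can
integrate it inside the coefficient, or we can turn it into a parameter of the
chain. We shall show that, after taking homology with respect to $d$, the
identity is $d'$-homotopic to an operator which sends every class to a class of
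boxes, and every class of boxes into the image of $\pi_1$. The square of this
operator is then killed by $\nu$. We begin with some notation.

A constructible kernel $k(t;x,x')$ on $T\times I\times I^m$ defines the family
of maps $\phi\mapsto\int k(t;x,\cdot)\phi(x)\,d\chi(x)$. We can apply it to the
$i$-th variable of a section of $V_n$, which is then replaced by $m$ variables.
This gives operators $\cH_q(V_n)\to\cH_q(V_{n+m-1})$, which we call
{\bf one-variable operators}; a subscript indicates the position $i$.
Operators acting on different variables commute, up to renumbering. Identities
obtained by applying Lemma \ref{fubini} to the kernels hold in every position.
For instance, the maps induced by $\pi_i$ and $\partial_i$ come from
\[
\pi=\int_{s\in I}[\phi\mapsto\phi(s)1_{\{s\}}],\qquad
\partial=\Bigl[\phi\mapsto\int\phi\,d\chi\Bigr]-\int_{s\in I}[\phi\mapsto\phi(s)].
\]

An operator with $m=1$ has {\bf rank one} if it can be given by a kernel of the
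form $\ell(t;x)\beta(t;x')$. Such operators form a two-sided ideal (for sums,
take the disjoint union of the parameter sets). Define
\[
(P^+\phi)(x)=1_J(x)\int_{[x,1]}\phi\,d\chi,\qquad
Q^+=\int_{s\in J}[\phi\mapsto\phi\,1_{(0,s]}].
\]
The map $P^+$ fixes the functions $1_{(0,a]}$ and kills the other elements of
the basis \eqref{basis}, so it is a projector onto $L_1$. We write $P^+$ also
for the induced operator. A superscript $-$ denotes the mirror image under the
reflection of $I$. A direct computation gives
\begin{equation}\label{partition}
P^+\phi+P^-\phi=\phi+1_{(0,1)}\int\phi\,d\chi.
\end{equation}

\begin{lemma}\label{homotopy}
There are one-variable operators $\rho$ and $\eta$, with $m=1$ and $m=2$
respectively, such that:
\begin{enumerate}
\item $(\partial_1-\partial_2)\eta=1-\rho$.
\item $\rho-Q^+P^+-Q^-P^-$ has rank one.
\item For $n\geq1$, the operators $\rho_1$ and $\pi_1$ agree on the image of
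$\cH_q(B_n)\to\cH_q(V_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h^+$ send $\phi$ to the function of two variables $\phi(x)1_{(0,x]}(x')$,
and put
\[
u^+=\int_{s\in J}[\phi\mapsto\phi(s)1_{(0,s]}],\qquad
\pi^+=\int_{s\in J}[\phi\mapsto\phi(s)1_{\{s\}}].
\]
From the definitions, $\partial_1h^+=P^+-u^+$. Since $\chi((0,x])=0$, we have
\[
\partial_2h^+=-\int_{s\in J}[\phi\mapsto\phi\,1_{[s,1]}]=Q^+-\pi^+,
\]
where the second equality uses $1_{[s,1]}=1_J-1_{(0,s]}+1_{\{s\}}$ and
$\chi(J)=0$. Therefore
\[
j^+:=(\partial_1-\partial_2)h^+=P^+-Q^+-u^++\pi^+ .
\]
Let $z$ be induced by $\phi\mapsto\phi-1_{\{0\}}\int\phi\,d\chi$, and define
\[
\eta=\sum_\pm h^\pm(1-2u^\pm)P^\pm z,\qquad
\rho=1-\sum_\pm j^\pm(1-2u^\pm)P^\pm z.
\]
Point 1 is then clear. The operators $u^\pm$, $\pi^\pm$ and $1-z$ have rank
one, and so does $1-P^+-P^-$ by \eqref{partition}. Modulo operators of rank one
we thus have $\rho\equiv1-\sum_\pm(P^\pm-Q^\pm)P^\pm\equiv\sum_\pm Q^\pm P^\pm$,
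which is point 2.

For point 3, the restriction of $\rho_1-\pi_1$ is induced by a morphism
$B_n\to C_0V_n$. Since $B_n$ is projective, by Lemma \ref{prism} it suffices to
show that this morphism sends the generators of $B_n$ to zero in $\cH_0(V_n)$.
Only the first factor of a generator is affected, so we omit the others from
the notation. On $[1_{\{0\}}]$ the operator $z$ vanishes, and $\rho$ and $\pi$
both act as the identity. Now let $e_a=[1_{(0,a]}]$, where $a$ varies in $J$.
Then $ze_a=P^+e_a=e_a$ and $P^-e_a=0$. Dropping the superscript from $u^+$ and
$j^+$, we have
\[
ue_a=\int_{s\in(0,a]}e_s,\qquad
\pi e_a=\pi^+e_a=\int_{s\in(0,a]}[1_{\{s\}}],\qquad
Q^+e_a=\int_{s\in J}e_{\min(s,a)}=ue_a,
\]
the last equality because $\chi((a,1])=0$. So $je_a=e_a-2ue_a+\pi e_a$. Since
$\chi([r,a])=1$ for $r\leq a$, Lemma \ref{fubini} gives $u^2e_a=ue_a$ and
$\pi ue_a=\pi e_a$. Integrating the formula for $je_s$ over $s\in(0,a]$, we get
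$jue_a=\pi e_a-ue_a$. Hence
\[
j(1-2u)e_a=e_a-\pi e_a,
\]
that is, $\rho e_a=\pi e_a$. The case of $[1_{[a,1)}]$ is symmetric.
\end{proof}

Let $\varrho=\rho_1\cdots\rho_n$, acting on $\cH_q(V_n)$.

\begin{lemma}\label{square}
For $n\geq1$ we have $\nu\varrho^2=0$.
\end{lemma}

\begin{proof}
We claim that $\varrho$ takes values in the image of $\cH_q(B_n)$. By point 2
of Lemma \ref{homotopy}, $\varrho$ is a sum of terms in which each variable is
acted on by $Q^+P^+$, by $Q^-P^-$, or by an operator of rank one. After
permuting and reflecting the variables, which preserves $B_n$, such a term has
the form
\[
(Q^+_1\cdots Q^+_m)\circ(P_1^+\cdots P_m^+\,b_{m+1}\cdots b_n),
\]
where the $b_i$ have rank one. The second factor is given by a family of
morphisms with values in the sheaf $E$ of Corollary \ref{toboxes}, so it
factors through $\cH_q(E)$. On $\cH_q(E)$ the first factor acts as $Q$. The
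claim now follows from that corollary.

Finally $\nu\varrho$ is the product of the commuting operators
$(1-\pi_i)\rho_i$. By point 3, on the image of $\cH_q(B_n)$ we have
$(1-\pi_1)\rho_1=(1-\pi_1)\pi_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variables}]
Since $\partial\partial_1=\partial\partial_2$, point 1 of Lemma \ref{homotopy}
gives $\partial\rho=\partial$. So $\varrho$ commutes with $d'$. Define
\[
H=\sum_{i=1}^n(-1)^{i-1}\rho_1\cdots\rho_{i-1}\,\eta_i\colon
\cH_q(V_n)\to\cH_q(V_{n+1}),
\]
so that $H=0$ for $n=0$. In $d'H$, the terms in which $\partial$ acts on one of
the two variables produced by $\eta_i$ add up to
$\sum_i\rho_1\cdots\rho_{i-1}(1-\rho_i)=1-\varrho$. The other terms cancel
against those of $Hd'$, because $\partial\rho=\partial$. Hence
$d'H+Hd'=1-\varrho$.

Put $H'=\nu H(1+\varrho)$. By Lemma \ref{square},
\[
d'H'+H'd'=\nu(1-\varrho^2)=\nu\qquad\text{on }\cH_q(V_n),\ n\geq1,
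\]
and $H'=0$ for $n=0$. So for every $q$ the sequence
\[
\cdots\to\nu\cH_q(V_2)(\pt)\to\nu\cH_q(V_1)(\pt)\to0
\]
is exact. These are the rows of the first page of the spectral sequence of the
quotient of $\cN$ by its column $n=0$. So the quotient is acyclic.
\end{proof}

\section{Vanishing of homology}\label{vanishing}

Let $o_p\in C_p\uZ(\pt)$ be the indicator function of the point
$(\emptyset,\dots,\emptyset)$. We identify points with their indicator
functions.

\begin{proposition}\label{contract}
Let $c\in C_p\uZ(\pt)$ be a cycle, and suppose that all the finite sets
occurring in its support are contained in $I$. Then $c-(\int c\,d\chi)\,o_p$ is
a boundary in $\Tot\cN$.
\end{proposition}

\begin{proof}
We use acyclic carriers. Let $\sigma=(a_0,\dots,a_p)$ be a tuple of finite
subsets of $I$, with union $S$. Let $A_r$ be the free Abelian group on the
tuples $b=(b_0,\dots,b_r)$ of subsets of $S$ such that
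\begin{itemize}
\item[$(*)$] either all the $b_j$ are equal, or each $b_j$ contains one of
$a_0,\dots,a_p$.
\end{itemize}
Let $\cN(\sigma)\subset\cN$ be spanned by the elements $\nu(b;x_1,\dots,x_n)$,
with $b$ as in $(*)$ and $x_1<\dots<x_n$ in $S$. It is a subcomplex, it
contains $\sigma$ and $o_p$, and it contains $\cN(\tau)$ for every face $\tau$
of $\sigma$.

We claim that $\cN(\sigma)$ has the homology of a point. For $s\in S$, let
$\pi_s$ be the idempotent of $A_r$ which adjoins $s$ to every $b_j$. The $r$-th
row of $\cN(\sigma)$ is
\[
\bigoplus_{W\subset S}\ \prod_{s\in W}(1-\pi_s)A_r,
\]
and its differential is the alternating sum of the inclusions obtained by
removing an element from $W$. Write $A_r=\bigoplus_{U\subset S}A_{r,U}$, where
on $A_{r,U}$ we have $\pi_s=0$ for $s\in U$ and $\pi_s=1$ otherwise. The
corresponding summand of the row is the tensor product of $A_{r,U}$ with the
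augmented chain complex of the simplex with vertex set $U$. This is acyclic
unless $U=\emptyset$, and $A_{r,\emptyset}$ is freely generated by
$(S,\dots,S)$. The claim follows.

By induction on $p$ we can therefore choose $h(\sigma)\in\Tot_{p+1}\cN(\sigma)$
whose total boundary is
\begin{equation}\label{carrier}
\sigma-o_p-h(d\sigma).
\end{equation}
Call the isomorphism type of the finite structure $(S,<,a_0,\dots,a_p)$ the
{\bf pattern} of $\sigma$. We make the choice for one $\sigma$ of each pattern,
and transport it to the others by the unique order isomorphism. Then on the
tuples with a given pattern, $h(\sigma)=\sum_\alpha n_\alpha f_\alpha(\sigma)$,
with fixed integers $n_\alpha$ and definable maps $f_\alpha$.

If a chain $c'$ is supported on one pattern, put
$h(c')=\sum_\alpha n_\alpha(f_\alpha)_*c'$, and extend by additivity. Condition
$(*)$ ensures that the supports are admissible. Indeed a set containing some
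$a_j$ determines $\sigma$ up to finitely many choices, when $\sigma$ ranges
over an admissible set. On each pattern, the equation $\nu h(\sigma)=h(\sigma)$
and the formula \eqref{carrier} are identities between formal sums of definable
maps. Since direct images are functorial, $h(c)$ lies in $\Tot\cN$ and its
total boundary is $c-(\int c\,d\chi)\,o_p-h(dc)$. As $dc=0$, we are done.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be an o-minimal expansion of an ordered group. Then the unit
$\Sph\to K^b(M)$ is an equivalence. If $M$ expands a field, then the unit
$\Sph\to K(M)$ is an equivalence.
\end{theorem}

\begin{proof}
Given a cycle $c\in C_p\uZ(\pt)$, choose $I$ so large that Proposition
\ref{contract} applies. By Theorem \ref{variables}, $c$ is homologous in
$C_*\uZ(\pt)$ to a multiple of $o_p$. The $o_p$ span a subcomplex with the
homology of a point, and the Euler integral is a well defined homomorphism on
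$\cH_0(\uZ)(\pt)$. So $\cH_p(\uZ)(\pt)$ is $\Z$ for $p=0$ and zero for $p>0$.

By Fact \ref{Li}, the same is true of the homology of $K^b(M)$. In particular
$\pi_0K^b(M)\cong\Z$, and the class of a point is a generator, since it has
Euler characteristic $1$. So the unit is a homology isomorphism between
connective spectra, and hence an equivalence.
\end{proof}

\section{Invariance and definable permutations}\label{consequences}

\begin{corollary}
If $N$ is an elementary extension of $M$, or an o-minimal expansion of $M$,
then the natural map $K^b(M)\to K^b(N)$ is an equivalence.
\end{corollary}

\begin{proof}
The map commutes with the units.
\end{proof}

From now on we assume that $M$ expands a field.

\begin{corollary}
For every $n$, the group $K_n(M)$ is the $n$-th stable homotopy group of
spheres. A map from $K(M)$ to any spectrum is determined up to homotopy by the
image of the class of a point.
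\end{corollary}

In particular the lift of the Euler characteristic constructed in \cite{Kui25}
is homotopic to the unit map $\Sph\to K(\Z/2)$.

Let $\Aut(X)$ be the group of all definable permutations of $X$. Identify $M^n$
with $M^n\times\{0\}\subset M^{n+1}$, extend permutations by the identity, and
put $\Aut_\infty(M)=\bigcup_n\Aut(M^n)$. This group contains the group
$\Sigma_\infty$ of finitely supported permutations of $\{1,2,\dots\}\subset M$.

\begin{corollary}\label{groups}
The inclusion $\Sigma_\infty\subset\Aut_\infty(M)$ induces an isomorphism in
integral homology. So $\Aut_\infty(M)$ is rationally acyclic, its
abelianization is $\Z/2$, and the sign of finite permutations extends to it in
a unique way.
\end{corollary}

\begin{proof}
Every definable set embeds in $M^{n+1}\setminus M^n$ for all large $n$. So the
group completion theorem \cite{McS76} identifies $H_*(\Aut_\infty(M))$ with the
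homology of the base component of $\Omega^\infty K(M)$. It also identifies
$H_*(\Sigma_\infty)$ with the homology of the base component of
$\Omega^\infty\Sph$, and the inclusion with the unit. Apply Theorem \ref{main}.
\end{proof}

The passage to higher dimensions cannot be avoided.

\begin{example}\label{exponent}
Let $M$ be the real field, and let $f$ be a semialgebraic permutation of a
bounded set of dimension one. Then $f$ permutes the germs of half-branches of
this set. On a germ with end point $x_0$, whose image has end point $y_0$, the
quantity $\|f(x)-y_0\|$ is asymptotic to a positive multiple of
$\|x-x_0\|^e$, for some $e\in\Q_{>0}$. We have $e=1$ for all but finitely many
germs, and the product of all the exponents is multiplicative under composition
and disjoint union. It is equal to $2$ for the map $x\mapsto x^2$ on $[0,1]$.
So this map has infinite order in $K_1$ of the bounded sets of dimension at
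most one. By Corollary \ref{groups}, its square becomes a product of
commutators in $\Aut(M^n)$ for large $n$.
\end{example}

Our proof gives no bound on $n$, and it does not apply to unbounded sets in
expansions of groups. We leave the following open.

\begin{question}
Given $q$, is $H_q(\Aut(M^n))\to H_q(\Aut_\infty(M))$ an isomorphism for all
large $n$?
\end{question}

\begin{question}
Let $N$ be an o-minimal expansion of a group with no definable bijection
between a bounded and an unbounded interval, so that $K_0(N)\cong\Z\times\Z$ by
\cite{KF06}. Is $K(N)\simeq\Sph\times\Sph$?
\end{question}

\appendix
\section{The groupoid of types}\label{groupoid}

A topological groupoid $G$ is {\bf ample} if it is \'etale and has a basis of
compact open bisections. For Hausdorff $G$, the {\bf homology} $H_*(G)$ is that
of the complex of locally constant, compactly supported, integer valued
functions on the spaces $G^{(p)}$ of composable $p$-tuples. The differential is
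the alternating sum of the summations along the face maps \cite{Mat12}. Let
$\mathfrak B_G$ be the permutative category whose objects are the finite formal
disjoint unions of compact open subsets of $G^{(0)}$, and whose morphisms are
the bijections between them given by compact open bisections.

\begin{fact}[{\cite[Thm.~A]{Li25}}]\label{LiA}
Let $G$ be an ample groupoid with locally compact Hausdorff unit space. Then
the integral homology of the $K$-theory spectrum of $\mathfrak B_G$ is
isomorphic to $H_*(G)$.
\end{fact}

\begin{proof}[Proof of Fact \ref{Li}]
Consider the finite subsets of $\U$ which are bounded by elements of $M$. Let
$G^{(0)}$ be the space of their types over $M$, and let $G$ be the space of
types $\tp(a,b/M)$ of pairs with $\dcl(Ma)=\dcl(Mb)$. Both carry the Stone
topology. The product of $\tp(a,b/M)$ and $\tp(b,c/M)$ is $\tp(a,c/M)$, which
is well defined because $a$ and $c$ are definable over $Mb$.

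The compact open subsets of $G^{(0)}$ correspond to the finite unions of
bounded definable subsets of $\cF$, and the compact open bisections to the
definable bijections between them. So $G$ is ample and Hausdorff, with locally
compact unit space. The map $x\mapsto|x|$ is injective on the tuples of a given
order type, so every bounded definable set is in definable bijection with an
object of $\mathfrak B_G$, and conversely. Thus $\mathfrak B_G$ is equivalent,
as a symmetric monoidal groupoid, to the groupoid defining $K^b(M)$.

Finally, $G^{(p)}$ is the space of types of tuples $(a_0,\dots,a_p)$ which are
interdefinable over $M$. Algebraic and definable closure coincide in $\U$, so
its compact open subsets correspond to the admissible subsets of $\cF^{p+1}$.
Therefore the complex defining $H_*(G)$ is $C_*\uZ(\pt)$, and we conclude by
Fact \ref{LiA}.
\end{proof}

\end{document}
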